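\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\Tr{\mathrm{Tr}\,}
\def\sgn{\mathrm{sgn}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\ie{\textit{i.e.\ }}
\newcommand{\w}[1]{\langle \, #1 \, \rangle}

\begin{document}
\title{Local Temperature along Worldlines\\ in Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
The local temperature $T$, defined by the Wick square of a conformally
coupled massless field, is studied along arbitrary timelike worldlines and in
arbitrary Hadamard states. It is shown that on de Sitter space an exactly
solvable thermometer with acceleration $a$ exchanges no heat with the field
precisely when its temperature is $(T^2+a^2/4\pi^2)^{1/2}$. This proves, in
operational form, a conjecture of Buchholz and Schlemmer. Moreover, all
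possible histories of $T^2$ on a finite segment of a worldline are determined:
a smooth function occurs in some state if and only if an associated
Schr\"odinger operator is strictly positive. For segments of short duration
$L$, this criterion holds in every globally hyperbolic spacetime, up to an
explicit error of relative order $L^4$ caused by the failure of Huygens'
principle.
\end{abstract}

\noindent
The reading of a thermometer which is coupled to a quantum field depends both
on the state of the field and on the motion of the instrument \cite{Un}. In
order to separate the two influences, Buchholz and Schlemmer \cite{BuSch},
building on \cite{BuOjRo}, assigned to a state of the massless scalar field the
local temperature given by $T^2(x)=12\,\w{\phi^2(x)}$. For the KMS--states in a
wedge of de Sitter space they found that an observer on a Killing orbit with
acceleration $a$ experiences the temperature
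\begin{equation} \label{f1}
\widetilde T=\sqrt{\,T^2(x)+\frac{a^2}{4\pi^2}\,}\, ,
\end{equation}
which extends a formula for the Gibbons--Hawking state \cite{NaPeTh,DeLe}. They
conjectured that this relation is meaningful whenever $T^2(x)\geq0$. But
$\widetilde T$ is defined there by the KMS--condition, which is not available
for general states and motions. One also faces the fact that $T^2$ is negative
in many states, so that one would like to know which functions of time it can
be.

Several partial answers are known. Solveen obtained analogues of (\ref{f1}) for
KMS--states in other symmetric spacetimes \cite{So}, and Sanders proved that
$T^2\geq0$ for stationary states at locally flat points of certain ultrastatic
spacetimes \cite{Sa}. Lynch and Afshordi extracted the right hand side of
(\ref{f1}), with a curvature correction, from the short distance expansion of a
general Hadamard state and proposed it as an effective detector temperature for
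large energy gaps or short times \cite{LyAf}. Time averages of $T^2$ are
bounded from below by quantum inequalities \cite{FeEv,Fe,FeSm}; for stationary
worldlines in Minkowski space such a bound is worked out in
\cite[App.~C]{FeTh}. These inequalities amount to the positivity of a
differential operator \cite{FeTe}. They are only necessary conditions, however,
and the question of a converse was raised in \cite{Fe} for the energy density.

In this letter we solve both problems on de Sitter space. We show first that
$\widetilde T$ is, in every Hadamard state and on every worldline, the
temperature at which a simple thermometer is in balance with the field, at any
coupling strength. We then establish the optimal quantum inequality for $T^2$
together with its converse, thereby classifying the temperature histories. The
latter argument does not rely on symmetries and applies, with a controlled
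error, to all globally hyperbolic spacetimes.

Let $(\cM,g)$ be such a spacetime, of dimension four and signature $(-+++)$.
Curvature conventions are such that $R_{ab}=3r^{-2}g_{ab}$ on de Sitter space
of radius $r$. The field satisfies
\begin{equation*}
\big(-\square+\tfrac16R\big)\,\phi=0\, ,\qquad
[\phi(x),\phi(y)]=i\,\Delta(x,y)\, ,
\end{equation*}
where $\Delta$ is the advanced minus the retarded fundamental solution. We use
the following standard facts \cite{KaWa,Ra,Wa}. Hadamard states exist, and
their two--point functions have near the diagonal the form
\begin{equation} \label{f2}
W=\frac{1}{4\pi^2}\Big(\frac U\sigma+V\log\sigma\Big)+w\, .
\end{equation}
Here $\sigma$ is the squared geodesic distance with the usual
$i\epsilon$--prescription, and $U,V$ are smooth real functions fixed by the
geometry. For any $n$, the series defining $V$ can be truncated so that $w$ is
of class $C^n$. In normal coordinates $\xi$ about one of the two points,
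$U=1+\frac1{12}R_{ab}\xi^a\xi^b+O(\xi^3)$ and, the coupling being conformal,
$V=O(\xi^2)$ \cite{DeFo}. Off the diagonal, $W$ is singular only at pairs of
points joined by a null geodesic, and its wave front set consists of pairs of
non--zero null covectors. If one adds to $W$ a smooth, real and symmetric
bisolution and the sum is of positive type, then the sum is the two--point
function of a quasifree Hadamard state. With the calibration of \cite{BuSch},
cf.\ \cite{remark},
\begin{equation} \label{f3}
T^2(x)=12\,\Big(w(x,x)+\frac{R(x)}{192\pi^2}\Big)\, .
\end{equation}

By a \textit{worldline} we mean a smooth, future directed timelike curve
$\gamma$, parametrized by proper time $\tau$ on an open interval, no two points
of which are joined by a null geodesic. Every timelike curve in Minkowski or de
Sitter space has this property, and so has every sufficiently short one in any
spacetime. Let $\Omega$ be the GNS--vector of a Hadamard state. Since no null
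covector annihilates $\dot\gamma$, the distribution $\phi(x)\Omega$ can be
restricted to $\gamma$ \cite{Fe,StVeWo}. Thus the vectors
$\Phi(h)=\int d\tau\,h(\tau)\,\phi(\gamma(\tau))\,\Omega$ exist for test
functions $h$, the functions $x\mapsto\langle\Phi(h),\phi(x)\Omega\rangle$ are
smooth solutions of the field equation, and
\begin{equation*}
A(\tau,\tau')\doteq W(\gamma(\tau),\gamma(\tau'))
\end{equation*}
is of positive type. We put $t=\tau-\tau'$ and
\begin{equation*}
A_0(t)\doteq\frac{-1}{4\pi^2(t-i0)^2}
=\frac1{4\pi^2}\int_0^\infty\!d\nu\,\nu\,e^{-i\nu t}\, ,\qquad
\im A_0=\frac{\delta'(t)}{4\pi}\, .
\end{equation*}
A continuous kernel $F(\tau,\tau')$ will be called \textit{regular} if
$\partial_\tau F$, $\partial_{\tau'}F$ and $\partial_\tau\partial_{\tau'}F$ are
locally square integrable.

\vspace*{2mm}
\noindent\textbf{Lemma:} In any Hadamard state $A=A_0+S+iK$, where $S$ and $K$
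are real regular kernels, $S$ is symmetric and $K$ antisymmetric. The kernel
$K$ does not depend on the state, is smooth up to the diagonal from either
side, and is $O(t^2)$. Moreover,
\begin{equation} \label{f4}
\Theta(\tau)\doteq12\,S(\tau,\tau)=T^2(\gamma(\tau))
+\frac{a(\tau)^2-\big(R_{ab}-\frac14Rg_{ab}\big)\dot\gamma^a\dot\gamma^b}{4\pi^2}\, .
\end{equation}

Relation (\ref{f4}) is the expansion of \cite{LyAf} in the calibration
(\ref{f3}). To prove the lemma, note that $A$ is smooth for $t\neq0$. In normal
coordinates about $\gamma(\tau')$ the curve is
$\xi=t\,\dot\gamma+\frac12t^2\,\ddot\gamma+\frac16t^3\,\dddot\gamma+O(t^4)$,
with covariant derivatives. Since $g(\dot\gamma,\ddot\gamma)=0$ and
$g(\dot\gamma,\dddot\gamma)=-a^2$, one finds
$\sigma=-t^2\big(1+\frac1{12}a^2t^2+O(t^3)\big)$, and the
$i\epsilon$--prescription amounts to $t\to t-i0$. So the first term in
(\ref{f2}) is $A_0$ plus a smooth real function whose diagonal value is
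$(a^2-R_{ab}\dot\gamma^a\dot\gamma^b)/48\pi^2$. The second term is $t^2$ times
a smooth function times $\log t^2+i\pi\,\sgn\,t$, plus a smooth real function
which is $O(t^2)$. It is therefore regular and vanishes on the diagonal.
Finally, $\im w$ vanishes at spacelike separation and hence to order $n$ on the
diagonal, $n$ being arbitrary. This gives the regularity statements and, with
(\ref{f3}), relation (\ref{f4}). The kernel $K$ is fixed by the commutator,
\begin{equation} \label{f5}
\Delta(\gamma(\tau),\gamma(\tau'))=\frac{\delta'(t)}{2\pi}+2K(\tau,\tau')\, ,
\end{equation}
which completes the proof.

Thus $K$ is the part of the commutator inside the light cone. It vanishes on
all worldlines in de Sitter space, where $\Delta$ is supported on the cone
\cite{BuSch}, and likewise in Minkowski space and the spatially flat
Robertson--Walker spacetimes. On de Sitter space the trace free Ricci tensor
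vanishes as well, so $\Theta=T^2+a^2/4\pi^2$.

Let us consider first worldlines with $K=0$. As a thermometer we take a
semi--infinite string, in the manner of \cite{La,UnZu}. It is described by a
field $\chi(\tau,s)$, where $s\geq0$ is an internal coordinate, and its
endpoint $Q(\tau)=\chi(\tau,0)$ is coupled to $\phi$ by the Lagrangian
$\lambda\,Q(\tau)\,\phi(\gamma(\tau))$. So $\lambda Q$ acts as a point source
of the field, and
\begin{equation} \label{f6}
(\partial_\tau^2-\partial_s^2)\,\chi=0\, ,\qquad
-\partial_s\chi(\tau,0)=\lambda\,\phi_{\rm reg}(\tau)\, .
\end{equation}
As usual for point sources \cite{DeWh}, the model is defined by discarding the
singular, time symmetric part of the self--field. Hence $\phi_{\rm reg}$ is the
incoming field $\phi$ plus one half of the retarded minus the advanced field of
the source. By (\ref{f5}),
\begin{equation*}
\phi_{\rm reg}(\tau)=\phi(\gamma(\tau))-\frac{\lambda}{4\pi}\,\dot Q(\tau)\, .
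\end{equation*}
This expression is local in time, so it does not matter how the coupling was
switched on in the past. We write
$\chi=\chi_{\rm in}(\tau+s)+\chi_{\rm out}(\tau-s)$ and put
$B=\dot\chi_{\rm in}$, $B_{\rm out}=\dot\chi_{\rm out}$. The incoming waves on
the string are prepared, independently of $\phi$, in equilibrium at temperature
$\theta$. Thus $\w{B}=0$ and
\begin{equation} \label{f7}
\w{B(\tau)B(\tau')}=\frac{-\pi\theta^2}{4\sinh^2\pi\theta(t-i0)}
=\pi\Big(A_0(t)+\frac{\theta^2}{12}+O(t^2)\Big)\, .
\end{equation}
The energy current entering the string is
$-\partial_\tau\chi\,\partial_s\chi=B_{\rm out}^2-B^2$. We denote its
expectation value, defined by point splitting, by $P(\tau)$. A reading of the
thermometer is a value of $\theta$ for which $P$ vanishes; this is the familiar
way of defining temperatures out of equilibrium \cite{EnAn}.

With $\alpha=\lambda^2/4\pi$, the boundary condition (\ref{f6}) reads
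$B_{\rm out}-B=\lambda\phi-\alpha(B+B_{\rm out})$. Its solution is
\begin{equation*}
B_{\rm out}(\tau)=\frac{(1-\alpha)\,B(\tau)+\lambda\,\phi(\gamma(\tau))}{1+\alpha}\, ,
\end{equation*}
and since $(1+\alpha)^2-(1-\alpha)^2=\lambda^2/\pi$, one obtains
\begin{equation*}
\w{B_{\rm out}(\tau)B_{\rm out}(\tau')}-\w{B(\tau)B(\tau')}
=\frac{\lambda^2}{(1+\alpha)^2}
\Big(A(\tau,\tau')-\frac1\pi\w{B(\tau)B(\tau')}\Big)\, .
\end{equation*}
According to the lemma and (\ref{f7}), the singular terms on the right hand
side cancel. So the limit $\tau'\to\tau$ exists without any further
subtraction, and we arrive at the following result.

\vspace*{2mm}
\noindent\textbf{Proposition:} On any worldline with $K=0$, in any Hadamard
state of the incoming field and for any $\lambda$,
\begin{equation} \label{f8}
P(\tau)=\frac{\lambda^2}{12\,(1+\lambda^2/4\pi)^2}\,
\big(\Theta(\tau)-\theta^2\big)\, .
\end{equation}
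In particular, let $\gamma$ be any worldline in de Sitter space, let
$T^2(\gamma(\tau))\geq0$ and $\lambda\neq0$. Then at time $\tau$ heat flows
into the thermometer if $\theta<\widetilde T$, out of it if
$\theta>\widetilde T$, and not at all if $\theta=\widetilde T$, where
$\widetilde T$ is given by (\ref{f1}).

\vspace*{2mm}
This is the sense in which the conjecture of \cite{BuSch} holds. The reading
agrees with the earlier meaning of $\widetilde T$. For in the KMS--states of
\cite{BuSch}, the restriction $A$ to a Killing orbit is $1/\pi$ times the
function (\ref{f7}), with $\theta$ replaced by the KMS--temperature referred to
proper time. So $\Theta$ is the square of that temperature, and (\ref{f4})
reproduces the temperature distribution found there.

We turn now to the question of which functions $\Theta$ can occur, admitting
arbitrary spacetimes and worldlines. Let $I=[0,L]$ be contained in the
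parameter interval of $\gamma$ and let $c_n(\tau)=\cos(n\pi\tau/L)$, $n\geq0$.
A regular kernel has on $I\times I$ an expansion
\begin{equation} \label{f9}
F(\tau,\tau')=\sum_{m,n}F_{mn}\,c_m(\tau)\,c_n(\tau')\, ,\qquad
\sum_{m,n}|F_{mn}|<\infty\, .
\end{equation}
Indeed, partial integration and Bessel's inequality give
$\sum(1+m^2)(1+n^2)|F_{mn}|^2<\infty$, and one applies the Cauchy--Schwarz
inequality. The failure of Huygens' principle on the segment is measured by the
state independent number
\begin{equation*}
\kappa\doteq12\sum_{m,n}|K_{mn}|\, .
\end{equation*}
One has $\kappa=O(L^2)$ as $L\to0$. For by the lemma, the kernel $K(Ls,Ls')$,
its first derivatives and its mixed second derivative are $O(L^2)$ on the unit
square. Given a smooth real function $q$ on $I$, let $E(q)$ be the lowest
eigenvalue of
\begin{equation*}
-\frac1{\pi^2}\frac{d^2}{d\tau^2}+q(\tau)
\end{equation*}
on $I$ with Dirichlet boundary conditions. Note that $E(0)=L^{-2}$.

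\vspace*{2mm}
\noindent\textbf{Theorem:} Let $\gamma$ be a worldline in a globally hyperbolic
spacetime $(\cM,g)$ and let $q$ be a smooth real function on $I$.
\begin{enumerate}
\item[(i)] $E(\Theta)\geq-\kappa$ in every Hadamard state.
\item[(ii)] If $E(q)>\kappa$, there is a quasifree Hadamard state on $\cM$ with
$\Theta<q$ everywhere on $I$. If in addition $\kappa L^2<3/\pi$, there is one
with $\Theta=q$ on $I$.
\item[(iii)] If $K=0$ along $\gamma$, there is a Hadamard state with $\Theta=q$
on $I$ if and only if $E(q)>0$.
\end{enumerate}

In the proof we write
$F(h,k)=\iint\overline{h(\tau)}\,F(\tau,\tau')\,k(\tau')\,d\tau\,d\tau'$ and
$F[h]=F(h,h)$, with the same notation for measures. We shall compare $A$ with
the kernels obtained from $A_0$ by a change of the time variable, a device used
in two dimensions in \cite{Fl,FeHo}. Given a smooth function $\psi>0$ near $I$,
put $u(\tau)=\int_0^\tau\psi^{-2}$ and
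\begin{equation*}
A_\psi(\tau,\tau')\doteq\dot u(\tau)\,\dot u(\tau')\,
A_0\big(u(\tau)-u(\tau')\big)\, .
\end{equation*}
This kernel is of positive type. By Taylor expansion,
$S_\psi\doteq A_\psi-A_0$ is smooth, real and symmetric, and its diagonal value
is $-1/24\pi^2$ times the Schwarzian derivative of $u$. The latter equals
$-2\ddot\psi/\psi$, so
\begin{equation} \label{f10}
12\,S_\psi(\tau,\tau)=\frac{\ddot\psi(\tau)}{\pi^2\,\psi(\tau)}\, .
\end{equation}

\vspace*{2mm}
\noindent\textit{Proof of (i).} Let $f$ be a real test function supported in
$(0,L)$, and put
\begin{equation} \label{f11}
D\doteq\int\!d\tau\,\Big(\dot f-f\,\frac{\dot\psi}{\psi}\Big)^2
=\int\!d\tau\,\Big(\dot f^2+f^2\,\frac{\ddot\psi}{\psi}\Big)\, ,
\end{equation}
where the equality follows by partial integration. Following the method of
\cite{FeEv,Fe}, we evaluate $A=A_\psi+(S-S_\psi)+iK$ on the functions
$h_\omega=f\psi^{-1}e^{i\omega u}$ and integrate over $\omega>0$. Regard
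$G=f/\psi$ as a function of $u$ and let $\hat G(p)=\int du\,G\,e^{ipu}$. Then
\begin{equation*}
\frac1\pi\int_0^\infty\!d\omega\,A_\psi[h_\omega]
=\frac1{4\pi^3}\int_0^\infty\!d\omega\int_0^\infty\!d\nu\,\nu\,
|\hat G(\omega+\nu)|^2
=\frac1{8\pi^2}\int\!du\,\Big(\frac{dG}{du}\Big)^2=\frac D{8\pi^2}\, .
\end{equation*}
For real continuous $b$, Plancherel's theorem in the variable $u$ gives
\begin{equation*}
\frac1\pi\int_0^\infty\!d\omega\,\Big|\int\!d\tau\,b\,h_\omega\Big|^2
=\int\!d\tau\,b^2f^2\, .
\end{equation*}
We apply this to the expansions (\ref{f9}). By polarization, the real symmetric
kernel $S-S_\psi$ contributes $\int d\tau\,f^2\,(S-S_\psi)(\tau,\tau)$. By the
Cauchy--Schwarz inequality, the contribution of $iK$ is at most
$\frac\kappa{12}\int f^2$ in modulus. Since $A[h_\omega]\geq0$, relations
(\ref{f10}) and (\ref{f11}) yield
\begin{equation*}
0\leq\frac{3D}{2\pi^2}
+\int\!d\tau\,f^2\Big(\Theta+\kappa-\frac{\ddot\psi}{\pi^2\psi}\Big)
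=\frac D{2\pi^2}+\int\!d\tau\,\Big(\frac{\dot f^2}{\pi^2}
+f^2\,(\Theta+\kappa)\Big)\, .
\end{equation*}
Now take $\psi=(f^2+\epsilon)^{1/2}$. Then
$D=\int d\tau\,\epsilon^2\dot f^2/(f^2+\epsilon)^2$, which tends to $0$ with
$\epsilon$ by dominated convergence, because $\dot f=0$ almost everywhere on
the zero set of $f$. This proves (i).

\vspace*{2mm}
\noindent\textit{Proof of (ii).} Choose $\epsilon>0$ with
$E(q)>\kappa+\epsilon$ and consider the equation
$\ddot\psi=\pi^2(q-\kappa-\epsilon)\,\psi$. A non--trivial solution cannot have
two zeros in $I$, since otherwise $E(q-\kappa-\epsilon)\leq0$. Adding suitably
signed solutions which vanish at $0$ and at $L$, respectively, we obtain a
solution $\psi>0$ on $I$. We extend it smoothly to a positive function near
$I$. By (\ref{f10}),
\begin{equation} \label{f12}
12\,S_\psi(\tau,\tau)=q(\tau)-\kappa-\epsilon\, ,\qquad\tau\in I\, .
\end{equation}

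The functions $\Theta$ of quasifree Hadamard states form a convex subset of
$C(I)$, since two--point functions can be mixed. Suppose it does not meet the
open convex set $\{p\in C(I):p<q\}$. Then the Hahn--Banach theorem provides a
non--zero measure $\mu$ on $I$, necessarily positive, such that
$\int\Theta\,d\mu\geq\int q\,d\mu$ in all these states. For the first assertion
it is therefore enough to show that, for every probability measure $\mu$ on
$I$,
\begin{equation} \label{f13}
\inf\int\Theta'\,d\mu\ \leq\ \int q\,d\mu-\epsilon\, ,
\end{equation}
the infimum being taken over the functions $\Theta'$ of quasifree Hadamard
states. We do this in three steps, starting from any fixed Hadamard state with
data $W,\Omega,A,S,\Theta$.

\textit{(a) The modes seen by the observer.} Let $I'$ be a slightly larger
compact interval, containing $I$ in its interior, and let $\cD$ be the
separable Fr\'echet space of smooth functions supported in $I'$. Choose a dense
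sequence in $\cD$ and orthonormalize the corresponding vectors $\Phi(h)$,
obtaining $e_1,e_2,\dots$. The functions
$y_j(x)=\langle e_j,\phi(x)\Omega\rangle$ are smooth solutions of the field
equation. We put
\begin{equation*}
Y_n(x,x')\doteq\sum_{j\leq n}\overline{y_j(x)}\,y_j(x')\, .
\end{equation*}
By Bessel's inequality, $W-Y_n$ is of positive type on $\cM$. The restrictions
of such functions to $\gamma$ will be denoted by the same symbols. We claim
that for every finite complex measure $k$ on $I$
\begin{equation} \label{f14}
\sup_nY_n[k]\ \geq\ (S-S_\psi+iK)[k]\, .
\end{equation}
If $h$ is a member of the dense sequence, $\Phi(h)=\sum_jz_je_j$ is a finite
sum. With $z'_j=\int y_j\,dk$ one has
\begin{equation*}
2\,\re A(h,k)-A[h]=\sum_j\big(2\,\re\overline{z_j}\,z'_j-|z_j|^2\big)
\leq\sum_j|z'_j|^2=\sup_nY_n[k]\, .
\end{equation*}
By continuity, the resulting inequality holds for all $h\in\cD$. Take
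$h=k*\eta$, where $\eta\geq0$ is a test function of integral one and small
support whose Fourier transform satisfies $0\leq\hat\eta\leq1$. Since
$2\hat\eta-\hat\eta^2\geq\hat\eta^2$ and $A_\psi$ is of positive type,
\begin{equation*}
2\,\re A_0(h,k)-A_0[h]\ \geq\ A_0[h]\ \geq\ -S_\psi[h]\, .
\end{equation*}
The remaining kernels $S,K,S_\psi$ are continuous. Letting $\eta$ approach the
delta function, we obtain (\ref{f14}).

\textit{(b) Cooling finitely many modes.} We regard kernels on $I\times I$ as
operators on $L^2(\mu)$. By (\ref{f9}), a regular kernel $F$ is of trace class,
with $\Tr F=\int F(\tau,\tau)\,d\mu$ and $\|F\|_1\leq\sum|F_{mn}|$. Write
$Y_n=X_n+iZ_n$ on $\cM\times\cM$, with $X_n$ real symmetric and $Z_n$ real
antisymmetric. Both are tensors over the finite dimensional real space $\cU$ of
solutions spanned by $\re y_j$ and $\im y_j$, $j\leq n$. We equip $\cU$ with
the scalar product $\int vv'\,d\mu+\delta\,(v,v')_0$, where $\delta>0$ and
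$(\cdot,\cdot)_0$ is any fixed scalar product. Then $Z_n$ has the normal form
\begin{equation*}
Z_n=\sum_l\lambda_l\,(v_l\otimes v'_l-v'_l\otimes v_l)
\end{equation*}
with $\lambda_l>0$ and orthonormal $v_l,v'_l$. Put
$N=\sum_l\lambda_l\,(v_l\otimes v_l+v'_l\otimes v'_l)$. The kernel
$N+iZ_n=\sum_l\lambda_l\,(v_l-iv'_l)\otimes(v_l+iv'_l)$ is of positive type,
and hence so is
\begin{equation*}
W'\doteq W-X_n+N=(W-Y_n)+(N+iZ_n)\, .
\end{equation*}
As $N-X_n$ is a smooth, real and symmetric bisolution, $W'$ defines a quasifree
Hadamard state on $\cM$. Now $\int N(\tau,\tau)\,d\mu\leq2\sum_l\lambda_l$. The
latter sum is the trace norm of $\Gamma^{1/2}Z\,\Gamma^{1/2}$, where $Z$ is the
coefficient matrix of $Z_n$ in a fixed basis of $\cU$ and $\Gamma$ is the Gram
matrix of that basis. It therefore tends to $\|Z_n\|_1$ as $\delta\to0$. Thus,
for every $n$,
\begin{equation} \label{f15}
\inf\int\Theta'\,d\mu\ \leq\ \int\Theta\,d\mu
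-12\,\big(\Tr Y_n-\|Z_n\|_1\big)\, .
\end{equation}

\textit{(c) The limit of many modes.} The operators $J_n=-\sgn(iZ_n)$ on
$L^2(\mu)$ are selfadjoint contractions which anticommute with complex
conjugation. For any operator $J$ with these properties, and any real symmetric
trace class kernel $F$, the number $\Tr FJ$ is real and equal to the negative
of its conjugate, so it vanishes. Hence
\begin{equation*}
\Tr Y_n-\|Z_n\|_1=\Tr Y_n(1+J_n)\ \geq\ \Tr Y_m(1+J_n)\, ,\qquad m\leq n\, ,
\end{equation*}
where we used $1+J_n\geq0$ and $Y_n\geq Y_m$. Let $J$ be a weak limit point of
the $J_n$; it has the same properties. Since $Y_m$ has finite rank,
\begin{equation*}
\sup_n\big(\Tr Y_n-\|Z_n\|_1\big)\ \geq\ \sup_m\Tr Y_m(1+J)
=\sum_l\,\sup_mY_m[k_l]\, .
\end{equation*}
Here $k_l$ is the measure with density $(1+J)^{1/2}b_l$ relative to $\mu$, the
$b_l$ form an orthonormal basis of $L^2(\mu)$, and the equality follows by
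monotone convergence. By (\ref{f14}), the last sum is at least
\begin{equation*}
\Tr(S-S_\psi+iK)(1+J)=\Tr(S-S_\psi)+\Tr iKJ
\ \geq\ \int(S-S_\psi)(\tau,\tau)\,d\mu-\frac\kappa{12}\, .
\end{equation*}
When this is inserted into (\ref{f15}), the initial state drops out. In view of
(\ref{f12}), the result is (\ref{f13}). So there is a quasifree Hadamard state
with $\Theta<q$ on $I$.

In order to attain equality, we heat this state by adding to its two--point
function a term $y\otimes y$, where $y$ is a smooth real solution, as in
\cite{So}. This replaces $\Theta$ by $\Theta+12\,y^2$. So we need $y=v$ on the
segment, where $v$ is a smooth extension to $I'$ of $\sqrt{(q-\Theta)/12}$. Let
$\zeta\in\cD$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ near $I$, and put, for
smooth real $m$,
\begin{equation*}
y(x)=2\pi\int\!d\tau'\,\Delta(x,\gamma(\tau'))\,\zeta(\tau')
\int_0^{\tau'}\!m\, .
\end{equation*}
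This is a smooth real solution. By (\ref{f5}), it equals $m+\mathcal Km$ on the
segment, where
\begin{equation*}
(\mathcal Km)(\tau)=4\pi\int\!d\tau'\,K(\tau,\tau')\,\zeta(\tau')
\int_0^{\tau'}\!m\, .
\end{equation*}
The norm of $\mathcal K$ on $C(I')$ is at most
$4\pi|I'|^2\sup_{I'\times I'}|K|$, and $|K|\leq\kappa/12$ on $I\times I$. If
$\kappa L^2<3/\pi$, the norm is therefore less than one for $I'$ sufficiently
close to $I$, and $m+\mathcal Km=v$ has a continuous solution on $I'$. This
solution is smooth, because $K$ is smooth on either side of the diagonal, so
that $\mathcal K$ maps $C^j$ into $C^{j+1}$. This completes the proof of (ii).

\vspace*{2mm}
\noindent\textit{Proof of (iii).} Here $\kappa=0$ on every segment, so
sufficiency is contained in (ii). For necessity, apply (i) to a slightly larger
segment and recall that the lowest Dirichlet eigenvalue strictly increases when
the interval is shortened. \hfill$\Box$

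\vspace*{2mm}
The theorem determines the optimal quantum inequality. By (\ref{f11}) and the
Poincar\'e inequality, $E(\ddot\psi/\pi^2\psi)>0$ for every smooth $\psi>0$ on
$I$. So (ii) applies to $q=\kappa+\ddot\psi/\pi^2\psi$. Taking
$\psi=(f^2+\epsilon)^{1/2}$ with $\epsilon\to0$ and combining the result with
(i), we find for every real test function $f$ supported in $(0,L)$
\begin{equation} \label{f16}
\Big|\ \inf\int\!d\tau\,f^2\,\Theta
+\frac1{\pi^2}\int\!d\tau\,\dot f^2\ \Big|
\ \leq\ \kappa\int\!d\tau\,f^2\, ,
\end{equation}
where the infimum is taken over all Hadamard states. The method of
\cite{FeEv,Fe,FeTh} corresponds to the choice $\psi=1$ in the proof of (i) and
gives the larger coefficient $3/2\pi^2$. For an inertial line in Minkowski
space the coefficient $1/\pi^2$ was to be expected: there the restricted field
is a chiral current \cite{BuDALo}, to which the sharp bound of \cite{Fl,FeHo}
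applies, and the same value was inferred from moment calculations in
\cite{FeFoRo}. Relation (\ref{f16}) shows that it is the optimal coefficient on
every worldline in every globally hyperbolic spacetime. Since $\kappa\to0$ with
$L$, it also shows that the acceleration and curvature terms in (\ref{f4}) are
the exact next order corrections.

On de Sitter space the answer is complete. A smooth function $q$ is the history
of $T^2$ along a given segment, in some state which is Hadamard on the entire
spacetime, if and only if
\begin{equation} \label{f17}
E\Big(q+\frac{a^2}{4\pi^2}\Big)>0\, .
\end{equation}
Thus any smooth non--negative history of $T^2$ can be prescribed for any finite
time. In contrast, the breakdown of the thermal interpretation is limited. As
$E(-\theta^2)=L^{-2}-\theta^2$, there exists a Hadamard state with
$T^2+a^2/4\pi^2\leq-\theta^2$ throughout a proper time $L$ if and only if
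\begin{equation*}
\theta L<1\, .
\end{equation*}
During such a period the thermometer loses energy, according to (\ref{f8}),
even if it has been prepared at temperature zero.

The preceding results show that the combination (\ref{f1}) is not tied to
equilibrium. On de Sitter space it governs both the heat flow into a moving
thermometer and the set of possible temperature histories. In particular, all
geodesic observers passing through a point $x$ with $T^2(x)\geq0$ obtain the
same reading $\sqrt{T^2(x)}$, whatever their velocity and whatever the state.
Relation (\ref{f8}) takes no position on the origin of the energy associated
with the acceleration term, which is attributed in \cite{BuVe} to the agent
maintaining the motion. If Huygens' principle fails, two points remain open:
the thermometer acquires a memory, which we have not analyzed, and the theorem
does not decide the cases $|E(q)|\leq\kappa$. For short segments this window is
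of order $L^2$, whereas the natural scale of $E$ is $L^{-2}$.

\begin{thebibliography}{99}
\bibitem{remark} In the Gibbons--Hawking state $w(x,x)=-R/288\pi^2$ (a
different intermediate coefficient is printed in \cite{BuSch}), so (\ref{f3})
gives $T=1/2\pi r$, as required there. Another calibration, such as that of
\cite{So}, adds a multiple of $R$ to the right hand side of (\ref{f4}). The
function $\Theta$, the law (\ref{f8}) and the theorem are not affected.
\end{thebibliography}

\end{document}
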